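\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\depth{\operatorname{depth}}
\newcommand\codim{\operatorname{codim}}
\newcommand\beg{\operatorname{beg}}
\newcommand\Sec{\operatorname{Sec}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Alb{\operatorname{Alb}}
\newcommand\Pic{\operatorname{Pic}}
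\newcommand\chr{\operatorname{char}}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\tX{\tilde X}

\begin{document}

\title[BEYOND ALMOST MINIMAL DEGREE]
{CONDUCTORS AND PROJECTIONS OF PROJECTIVE VARIETIES BEYOND ALMOST MINIMAL DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodmann and Schenzel proved that a variety of almost minimal degree is
arithmetically normal or a projection of a variety of minimal degree, and that
its non-normal locus is linear. We extend these results to varieties $X$ of any
degree. Put $\delta=\deg X-\codim X-1$. In every characteristic, the forms of
degree $\delta$ in the conductor of the homogeneous coordinate ring have no
common zero outside $\Sing X$. In characteristic zero the conductor contains a
non-zero form of degree $\delta-1$, unless $X$ is a projection of a variety of
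minimal degree or an irrational scroll. The latter exception does not arise for
$\delta=1$. We also give a sharp bound for the initial degree of the conductor in
terms of the canonical module.

If $\deg X\le 2\codim X+1$, then $X$ is a projection of an arithmetically normal
and arithmetically Cohen-Macaulay variety precisely when its general surface
section, taken on the normalization, has irregularity zero. The non-normal locus
is then determinantal. Examples show that this range of degrees is optimal and
that $\Sing X$ cannot in general be replaced by the non-normal locus.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $X\subset\PP^r=\Proj S$ be a
non-degenerate irreducible reduced variety of dimension $n\ge1$, codimension
$e\ge1$ and degree $d$. The integer
\[
\delta:=d-e-1
\]
is non-negative. It vanishes for varieties of minimal degree and equals $1$ for
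varieties of almost minimal degree. Let $A=S/I$ be the homogeneous coordinate ring
of $X$ and let $B$ be its normalization. We put
\[
C:=B/A,\qquad \fa:=\Ann_S C,\qquad \fc:=\fa/I .
\]
So $\fc$ is the conductor of $A$, and $\fa$ defines the non-normal locus of $X$.

The main theorem of Brodmann and Schenzel \cite[Theorems 1.1--1.3]{BS} concerns
the case $\delta=1$. It says that either $A$ is normal and Gorenstein, or $X$ is
the projection of a variety of minimal degree from a point. In the second case
the non-normal locus is a linear space, and $\depth A$ exceeds the dimension of
the secant cone of the centre by one.

For $\delta=1$, normality of $A$ means that $\fc$ contains a non-zero form of
degree $\delta-1$, and the linear equations of the non-normal locus are the forms
of degree $\delta$ in $\fa$. Read in this way, both assertions have counterparts
for every $\delta$. We begin with the second.

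\begin{theorem}\label{T1}
The forms of degree $\delta$ in $\fa$ have no common zero in
$\PP^r\setminus\Sing X$. In particular $\fc_\delta\ne0$. If $X$ is smooth and
$\delta\geq1$, the module $\bigoplus_jH^1(\PP^r,\mathcal I_X(j))$ is annihilated
by a system of parameters of $S$ consisting of forms of degree $\delta$.
\end{theorem}

This is proved in Propositions~\ref{P:off} and \ref{P:smooth}. There is no
hypothesis on the degree, the singularities or the characteristic. The degree
$\delta$ is optimal (Example~\ref{E:sharp}). It is natural to ask whether
$\fa_\delta$ always cuts out exactly the non-normal locus, as it does for
$\delta=1$. The answer is negative, even if $\delta$ is replaced by a fixed
multiple of $d$ (Example~\ref{E:torsion}).

Let $K(B)$ be the canonical module of $B$, and let $\beg\fc$ be the least degree
of a non-zero form in $\fc$. The dichotomy of \cite{BS} extends as follows.

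\begin{theorem}\label{T2}
Put $\varepsilon=e$ if $\chr k=0$ and $\varepsilon=1$ otherwise.
\begin{itemize}
\item[(a)] We have
\[
\beg\fc\ \le\ \delta-\sum_{j<n}\min\{\varepsilon,\ \dim_kK(B)_j\}.
\]
\item[(b)] If $\chr k=0$, at least one of the following holds:
\begin{itemize}
\item[(i)] $\fc_{\delta-1}\neq0$;
\item[(ii)] $X$ is a finite birational projection of a variety of minimal degree
$\tX\subset\PP^{r+\delta}$, whose homogeneous coordinate ring is $B$;
\item[(iii)] $\delta\ge2$, $n\geq2$, and $X$ carries an irrational pencil of
$(n-1)$-planes.
\end{itemize}
\end{itemize}
\end{theorem}

For the proofs see Sections~\ref{S:beg} and \ref{S:adj}. The bound in (a) is an
equality for all hypersurfaces. In characteristic zero it is attained in every
codimension, with arbitrarily many non-zero terms in the sum.

For moderate degrees we obtain the projection itself. Let $\tX=\Proj B$. Let $g$
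be the arithmetic genus of the preimage in $\tX$ of a general curve section of
$X$. Let $q=h^1(\cO)$ be the irregularity of the preimage of a general surface
section, with $q=0$ if $n=1$.

\begin{theorem}\label{T3}
Let $d\le2e+1$. Then $s:=\delta-g\ge0$, and the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $q=0$.
\item[(ii)] $B$ is Cohen-Macaulay.
\item[(iii)] $X$ is the birational projection of an arithmetically normal and
arithmetically Cohen-Macaulay variety $\tX\subset\PP^{r+s}$ from a subspace
$\Lambda=\PP^{s-1}$ disjoint from $\tX$.
\end{itemize}
These conditions hold if $\delta\le1$. Suppose that they fail, and that
$\chr k=0$, or $n=2$, or $\chr k=p$ and $\delta\le2p^2-2$. Then $X$ carries an
irrational pencil whose general member has rational curve sections.
\end{theorem}

For $s=0$, condition (iii) says that $A$ is normal and Cohen-Macaulay. In every
dimension and codimension the equivalence fails for $d=2e+2$
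(Example~\ref{E:range}). For $z\notin\tX$ let $\Sec_z(\tX)$ be the union of $z$
and of all lines through $z$ which meet $\tX$ in length at least two.

\begin{theorem}\label{T4}
Let $d\le2e+1$, $q=0$ and $s\ge1$. Let $\varrho$ be the projection from $\Lambda$
and put $t=\depth A$.
\begin{itemize}
\item[(a)] There is an exact sequence
$S(-2)^m\xrightarrow{\Phi}S(-1)^s\to C\to0$. The $s\times s$ minors of $\Phi$ lie
in $\fa$ and cut out the non-normal locus of $X$ as a set. Moreover
$t=\depth C+1$.
\item[(b)] For each $z\in\Lambda$ the cone $\Sec_z(\tX)$ is a linear space which
meets $\tX$ in a quadric. The non-normal locus of $X$ is the union of the sets
$\varrho(\Sec_z(\tX)\setminus\Lambda)$.
\item[(c)] If $\Lambda=\{z\}$, then $\dim\Sec_z(\tX)=t-1$ and the non-normal locus
is a $\PP^{t-2}$.
\end{itemize}
\end{theorem}

Both theorems are proved in Section~\ref{S:range}. Since $e+2\le2e+1$, they
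contain the dichotomy and the depth formula of \cite{BS} in every characteristic
(Corollary~\ref{C:BS}). For $s\geq2$ the dimensions of the secant cones no longer
determine the depth (Example~\ref{E:depth}).

Let us relate these results to earlier work. Brodmann and Park \cite{BP}
classified the secant cones occurring in \cite{BS}. Park \cite{P} extended the
depth formula and the linearity of the secant cone to projections from one point
of varieties with property $N_2$. Linear presentations for projections of
varieties with property $N_{2,p}$ appear in \cite{AK} and \cite{BLPS2}. These
papers start from a given projecting variety. Theorem~\ref{T3} supplies one, and
the deduction of Theorem~\ref{T4} then follows their pattern. That varieties with
rational curve sections are projections of varieties of minimal degree is shown in
\cite[Theorem 4.1]{BLPS1} for $\chr k=0$ or $n=2$. The passage to linear sections
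in Section~\ref{S:range} goes back to Fujita \cite{F}; for smooth complex
varieties of small degree see Ionescu \cite{I}.

Theorems~\ref{T1} and \ref{T2} are the main new points. A general projection to a
hypersurface yields conductor elements of degree $d-2$ from adjoint forms; see
\cite{EU} for conductors of curves. For smooth varieties in characteristic zero,
Noma \cite{N} improved the corresponding double point divisors by projecting from
general points of $X$. His base point theorem excludes the points from which $X$
does not project birationally. Theorem~\ref{T1} has no such exception. For smooth
$X$ the regularity bound conjectured by Eisenbud and Goto \cite{EG} would give
$\fa_\delta=S_\delta$, which is known for curves by \cite{GLP}. We do not prove
that stronger assertion.

Our method is to split a large free module off $B$ and to apply the
Cayley-Hamilton theorem to the complement. Vasconcelos \cite{V} used the
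Cayley-Hamilton theorem in a similar way to bound reduction numbers. The two
auxiliary results which provide the splittings, Lemmas~\ref{L:linear} and
\ref{L:free}, are variants of results of Lazarsfeld \cite{L}, Smith \cite{S1,S2}
and Hara \cite{H}. We prove them in the generality needed here.

Section~\ref{S:prel} fixes notation and recalls the results we quote. In
Section~\ref{S:cond} we prove Theorem~\ref{T1}, and in Section~\ref{S:beg} we
enlarge the free summand by means of the canonical module. Section~\ref{S:range}
treats the range $d\le2e+1$, Section~\ref{S:adj} determines the varieties with
$K(B)_{n-1}=0$, and Section~\ref{S:ex} contains the examples. We do not know
whether the restrictions on the characteristic in Theorem~\ref{T2} and in the last
sentence of Theorem~\ref{T3} are necessary.

\section{Preliminaries}\label{S:prel}

\begin{notation}\label{N}
A) We keep the notation of the introduction and identify $S_1$ with $A_1$. The
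morphism $\nu:\tX\to X$ is the normalization of $X$, and
$B=\bigoplus_jH^0(\tX,\cO(j))$, where $\cO(1)=\nu^*\cO_X(1)$.

B) For $1\le i\le n$ let $X_i\subset\PP^{e+i}$ be a general linear section of $X$
of dimension $i$, with $X_{i-1}\subset X_i$. Let $\tX_i$ be its scheme-theoretic
preimage in $\tX$. By the Bertini theorems (cf.\ \cite[\S3.4]{FOV}), $X_i$ is
integral and non-degenerate and $\tX_i$ satisfies $S_2$. As $\tX_i\to X_i$ is an
isomorphism at all generic points, $\tX_i$ is integral. We have
$g=h^1(\tX_1,\cO)$ and $q=h^1(\tX_2,\cO)$. Our statements are unaffected by
enlarging $k$, so we may take these sections to be generic.

C) An \emph{irrational pencil} on $X$ is a dominant rational map onto a smooth
curve of positive genus with integral general fibre. Its members are the closures
of the fibres.
\end{notation}

\begin{reminder}\label{R:can}
Let $R$ be a normal graded domain which is finite over a polynomial subring
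$T=k[x_0,\dots,x_n]$ with $x_i\in R_1$. Let $\omega$ be the sheaf of rational
$n$-forms on $\Proj R$ which are regular in codimension one. There are
isomorphisms of graded $R$-modules
\[
K(R)\simeq\bigoplus_jH^0(\Proj R,\omega(j))\simeq\Hom_T(R,T(-n-1)).
\]
So $\sigma\in K(R)_{n+1-m}$ gives a $T$-linear map $\lambda_\sigma:R\to T$ of
degree $-m$. We may also view $\sigma$ as an $(n+1)$-form on $\Spec R$. If $R$ is
generically separable over $T$, then
\begin{equation}\label{trace}
\lambda_\sigma(b)=\operatorname{Tr}\bigl(b\,\sigma/dx_0\wedge\dots\wedge dx_n\bigr).
\end{equation}
\end{reminder}

\begin{remark}\label{R:split}
Let $R$ be a graded $T$-module. For finitely many $m$, suppose given elements
$a_{m,1},\dots,a_{m,l_m}\in R_m$ and $T$-linear maps
$\lambda_{m,1},\dots,\lambda_{m,l_m}:R\to T$ of degree $-m$ such that the scalar
matrix $(\lambda_{m,i}(a_{m,j}))_{i,j}$ is invertible. We have
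$\lambda_{m,i}(a_{m',j})=0$ for $m'<m$. So the matrix of all values
$\lambda_{m,i}(a_{m',j})$ is block triangular and invertible over $T$. Therefore
\[
R=F\oplus N,\qquad F=\bigoplus_{m,j}Ta_{m,j},\qquad N=\bigcap_{m,i}\Ker\lambda_{m,i},
\]
and $F$ is free of rank $\sum l_m$.
\end{remark}

\begin{reminder}\label{R:quote}
The following results hold in every characteristic.

A) (Clifford; \cite[Appendix]{EKS}.) If a line bundle $L$ on an integral projective
curve has $h^0(L)>0$ and $h^1(L)>0$, then $\deg L\ge2h^0(L)-2$.

B) (Green \cite{G}; \cite[Theorem 7.1]{E}.) Let $M$ be a finitely generated graded
$S$-module with $M_j=0$ for $j<j_0$. If no non-zero linear form annihilates a
non-zero element of $M_{j_0}$, then $\Tor^S_i(k,M)_{i+j_0}=0$ for all
$i\ge\dim_kM_{j_0}$.

C) (\cite[\S9.5]{K}.) If $Z$ is a normal projective variety with $H^2(Z,\cO)=0$,
then $\Pic^0Z$ is an abelian variety of dimension $h^1(Z,\cO)$. If this dimension
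is positive, the Poincar\'e bundle gives a non-constant morphism from $Z$ to an
abelian variety.

D) (Enriques, Mumford \cite{M}.) A smooth projective surface whose plurigenera all
vanish is birationally ruled.

E) (Chow; \cite[Ch.~VIII, \S2]{La}.) Let $\Alb$ denote the Albanese variety for
rational maps. If $n\ge2$, the natural map $\Alb X_2\to\Alb X$ is an isogeny.
\end{reminder}

\section{Forms of degree $\delta$ in the conductor}\label{S:cond}

All our conductor elements come from the following lemma.

\begin{lemma}\label{L:CH}
Let $T\subset A$ be a polynomial subring generated by linear forms. Let
$R\subset B$ be a finitely generated graded $T$-submodule with $B=A+R$. Assume
that $R=F\oplus N$ as graded $T$-modules, where $F\subset A$ and $N$ has rank
$\rho$. If $y\in S_1$ satisfies $yN\subset R$, then $\fa$ contains a form
\[
\chi=y^\rho+c_1y^{\rho-1}+\dots+c_\rho,\qquad c_i\in T_i .
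\]
\end{lemma}

\begin{proof}
Let $\varphi:N\to N$ be multiplication by $y$ followed by the projection
$R\to N$. As $F\subset A$, the natural map $N\to C$ is surjective and carries
$\varphi$ to multiplication by $y$. Consider the characteristic polynomial of
$\varphi$ on $N\otimes_T\operatorname{Quot}(T)$. Its roots are integral over $T$,
because $N$ is finitely generated. So its coefficients $c_i$ lie in the normal ring
$T$. They are homogeneous of degree $i$, as $\varphi$ has degree one. Since $N$ is
torsion-free, $\varphi^\rho+c_1\varphi^{\rho-1}+\dots+c_\rho=0$ on $N$. Hence
$\chi C=0$.
\end{proof}

\begin{lemma}\label{L:linear}
Let $R$ be a graded domain with $R_0=k$ which is finite over
$T=k[x_0,\dots,x_n]$, where $x_i\in R_1$ and $n\ge1$. Let
$u_1,\dots,u_l\in R_1$ be linearly independent modulo $T_1$. Then there are
$T$-linear maps $\lambda_1,\dots,\lambda_l:R\to T$ of degree $-1$ such that
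$(\lambda_i(u_j))$ is the identity matrix.
\end{lemma}

\begin{proof}
It suffices to show that each $u\in R_1\setminus T_1$ has $\lambda(u)\ne0$ for some
$\lambda$ of degree $-1$. By graded local duality over $T$, this means that the
class $[u/(x_0\cdots x_n)]\in H^{n+1}_{T_+}(R)$ is non-zero. Assume that it
vanishes, that is
\begin{equation}\label{lim}
(x_0\cdots x_n)^hu\in(x_0^{h+1},\dots,x_n^{h+1})R\quad\text{for some }h.
\end{equation}
If $\chr k=0$, we define these data over a finitely generated $\mathbb Z$-algebra
and pass to a general geometric fibre of positive characteristic. That fibre is a
graded domain, finite over the polynomial ring, in which \eqref{lim} holds and
$u\notin T_1$. So we may assume $\chr k=p>0$.

Choose a graded free $T$-submodule $G\subset R$ and a non-zero form $c\in T$ with
$cR\subset G$. Let $Q$ be a power of $p$. Raising \eqref{lim} to the $Q$-th power
and multiplying by $c$ gives
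\[
(x_0\cdots x_n)^{hQ}cu^Q\in(x_0^{(h+1)Q},\dots,x_n^{(h+1)Q})G .
\]
As $G$ is free, $cu^Q\in(x_0^Q,\dots,x_n^Q)G$. So the $Q$-th powers of
$u,x_0,\dots,x_n$ satisfy a non-trivial linear relation with coefficients in the
finite-dimensional space $R_{\deg c}$, which does not depend on $Q$.

A system of local parameters at a smooth point of $\Proj R$ defines a valuation
$v$ of its function field with values in $\mathbb Z^n$ and residue field $k$. For
$b\in R_j$ put $v(b)=v(b/x_0^j)$. The space $T_1+ku$ has a basis
$w_0,\dots,w_{n+1}$ with distinct values. In this basis our relation reads
$\sum b_iw_i^Q=0$, with $b_i\in R_{\deg c}$ not all zero. But $v$ takes only
finitely many values on $R_{\deg c}\setminus\{0\}$. So for large $Q$ the values
$v(b_i)+Qv(w_i)$ of the non-zero terms are distinct, a contradiction.
\end{proof}

\begin{remark}\label{R:first}
Let $T\subset A$ be a Noether normalization generated by linear forms, and let
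$u_1,\dots,u_e$ be a basis of $A_1$ modulo $T_1$. Take $\lambda_1,\dots,\lambda_e$
as in Lemma~\ref{L:linear} for $R=B$, and put $\lambda_0(b)=\lambda_1(u_1b)$. Then
$\lambda_0(1)=1$. By Remark~\ref{R:split}, the module
$T\oplus Tu_1\oplus\dots\oplus Tu_e$ is a direct summand of $B$. Its complement has
rank $d-e-1=\delta$.
\end{remark}

\begin{proposition}\label{P:off}
For each point $x\in\PP^r\setminus X$ there is a form $\chi\in\fa_\delta$ with
$\chi(x)\ne0$.
\end{proposition}

\begin{proof}
General linear forms $x_0,\dots,x_n$ vanishing at $x$ have no common zero on $X$.
So they generate a Noether normalization $T$. Apply Lemma~\ref{L:CH} to the
decomposition of Remark~\ref{R:first} and to a form $y$ with $y(x)\neq0$. We get
$\chi(x)=y(x)^\delta\ne0$.
\end{proof}

For a point of $X$ we shall project from that point. The required splitting comes
from an adjoint form.

\begin{lemma}\label{L:free}
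For each smooth point $x\in X$ there is some $\sigma\in K(B)_n$ with
$\sigma(x)\ne0$.
\end{lemma}

\begin{proof}
Over a dense open subset of a base of finite type over $\mathbb Z$, the formation
of $\tX$, of $H^0(\tX,\omega(n))$ and of the evaluation at $x$ commutes with
passage to geometric fibres. So we may assume $\chr k=p>0$.

Choose linear forms $y,y_1,\dots,y_n$ such that $y(x)\neq0$ and the functions
$\xi_i=y_i/y$ are local parameters at $x$. We trivialize $\cO(1)$ by $y$ and
$\omega$ by $d\xi_1\wedge\dots\wedge d\xi_n$. As $e\ge1$, some non-zero linear form
$w$ vanishes on the tangent space at $x$. Take $0\ne\sigma_0\in K(B)_a$ with
$a\ge1$. Then $\tau_0=w^a\sigma_0\in K(B)_{2a}$ vanishes to order at least $2a$ at
$x$. Let $\xi^\alpha$ be a monomial occurring in its expansion, so that
$|\alpha|\ge2a$. For a large power $Q$ of $p$ put
\[
\tau=y^{\,n+|\alpha|-2a}\prod_{i=1}^ny_i^{\,Q-1-\alpha_i}\cdot\tau_0\ \in K(B)_{nQ}.
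\]
The monomial $(\xi_1\cdots\xi_n)^{Q-1}$ occurs in $\tau$ with non-zero coefficient.
The iterated Cartier operator on the smooth locus of $\tX$ maps $K(B)_{nQ}$ to
$K(B)_n$. The value at $x$ of the image of $\tau$ is the $Q$-th root of this
coefficient.
\end{proof}

\begin{proposition}\label{P:smooth}
For each smooth point $x\in X$ there is a form $\chi\in\fa_\delta$ with
$\chi(x)\ne0$.
\end{proposition}

\begin{proof}
We regard $x$ as a point of $\tX$. Let $\mu:X'\to\tX$ be its blow-up, with
exceptional divisor $E$, and put $L'=\mu^*\cO(1)(-E)$. Consider
\[
R=\bigoplus_{j\geq0}H^0(X',L'^{\,j})\subset B,\qquad
J=\bigoplus_{j\geq0}H^0(X',L'^{\,j}(-E)).
\]
Thus $R_j$ and $J_j$ consist of the elements of $B_j$ which vanish at $x$ to order
at least $j$ and at least $j+1$ respectively. Fix $y\in S_1$ with $y(x)\ne0$. As
$x$ is a smooth point of $X$, the elements of $A_j$ realize all jets of order $j-1$
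at $x$. Therefore
\begin{equation}\label{ARJ}
B=A+R\qquad\text{and}\qquad yJ\subset R .
\end{equation}

The linear forms vanishing at $x$ generate $L'$. Let $x_0,\dots,x_n$ be general
among them. They define a morphism $X'\to\PP^n$ of degree $L'^{\,n}=d-1>0$. So $R$
is a normal domain, finite of rank $d-1$ over $T=k[x_0,\dots,x_n]$. The morphism
maps $E$ isomorphically onto a hyperplane $\{w=0\}$, where $w\in T_1$. Hence
\begin{equation}\label{TJ}
R=T+J\qquad\text{and}\qquad T\cap J=wT .
\end{equation}

Take $\sigma$ as in Lemma~\ref{L:free}. As $\omega_{X'}=\mu^*\omega((n-1)E)$, we
have $\mu^*\omega(n)=\omega_{X'}\otimes L'^{\,n}(E)$. So $\sigma$ is a rational
section of $\omega_{X'}\otimes L'^{\,n}$ with a simple pole along $E$ and no other
pole. The birational morphism $X'\to\Proj R$ does not contract $E$. Consequently
\[
J\sigma\subset K(R)\qquad\text{and}\qquad\sigma\notin K(R).
\]
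Let $\lambda_0:R\to T$ be the map of degree $0$ attached to
$w\sigma\in K(R)_{n+1}$. For homogeneous $b\in J$ we have
$\lambda_0(b)=w\lambda_{b\sigma}(1)\in wT$. If $\lambda_0(1)$ were zero, \eqref{TJ}
would give $\lambda_0(R)\subset wT$, and hence $\sigma\in K(R)$. So we may
normalize $\lambda_0(1)=1$. It follows that $\Ker\lambda_0\subset J$. Indeed, if
$\lambda_0(a+b)=0$ with $a\in T$ and $b\in J$, then
$a=-\lambda_0(b)\in wT\subset J$.

The linear forms vanishing at $x$ make up a subspace of $R_1$ of dimension $n+e$.
Let $u_1,\dots,u_{e-1}$ be a basis of it modulo $T_1$, and take
$\lambda_1,\dots,\lambda_{e-1}$ as in Lemma~\ref{L:linear}. By
Remark~\ref{R:split} we have $R=F\oplus N$, where
\[
F=T\oplus Tu_1\oplus\dots\oplus Tu_{e-1}\subset A,\qquad
N\subset\Ker\lambda_0\subset J .
\]
The rank of $N$ is $(d-1)-e=\delta$. By \eqref{ARJ}, Lemma~\ref{L:CH} applies. It
yields $\chi\in\fa_\delta$ with $\chi(x)=y(x)^\delta\neq0$.
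\end{proof}

If $X$ is smooth, then $C=\bigoplus_jH^1(\PP^r,\mathcal I_X(j))$. So
Propositions~\ref{P:off} and \ref{P:smooth} prove Theorem~\ref{T1}.

\section{The canonical module and the beginning of the conductor}\label{S:beg}

We now add forms of higher degree to the free summand of Remark~\ref{R:first}. For
$j<n$ put $l_j=\min\{\varepsilon,\dim_kK(B)_j\}$. Only finitely many $l_j$ are
non-zero.

\begin{proof}[Proof of Theorem~\ref{T2} (a)]
Choose general points $z_1,\dots,z_\varepsilon\in X$. For each $j<n$, evaluation at
$z_1,\dots,z_{l_j}$ maps $K(B)_j$ onto $k^{l_j}$. As $\varepsilon\le e$, a general
$e$-plane $\{x_1=\dots=x_n=0\}$ through these points is a general $e$-plane of
$\PP^r$. It meets $X$ transversally in a set $\Gamma$ of $d$ smooth points, which
are in linearly general position if $\chr k=0$. In either case some linear form $h$
vanishes at $z_1,\dots,z_\varepsilon$ and at no other point of $\Gamma$. We fix a
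coordinate vector for each point of $\Gamma$ and denote it by the same letter.

Let $x_0$ be a linear form without zeros on $\Gamma$. Then $T=k[x_0,\dots,x_n]$ is
a Noether normalization, and $\Spec B\to\Spec T$ is \'etale over $(1,0,\dots,0)$.
For $a\in A_m$ and $\sigma\in K(B)_{n+1-m}$ we claim that
\begin{equation}\label{res}
\lambda_\sigma(a)=\sum_{z\in\Gamma}\frac{\sigma(z)\,a(z)}{x_0(z)},
\end{equation}
where the values $\sigma(z)$ are taken in trivializations independent of $x_0$. To
see this, complete $z$ to a basis $z,v_1,\dots,v_n$ of the tangent space of the
affine cone at $z$, with $v_1,\dots,v_n$ dual to $dx_1,\dots,dx_n$. Let $\sigma(z)$
be the value of $\sigma$ on this basis. The value of $dx_0\wedge\dots\wedge dx_n$
on it is $x_0(z)$. The function $a\sigma/dx_0\wedge\dots\wedge dx_n$ is homogeneous
of degree zero. So \eqref{res} follows by evaluating \eqref{trace} at
$(1,0,\dots,0)$.

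Choose linear forms $y_1,\dots,y_\varepsilon$ such that $(y_i(z_{i'}))$ is the
identity matrix. For each $j<n$ choose
$\sigma_{j,1},\dots,\sigma_{j,l_j}\in K(B)_j$ such that
$(\sigma_{j,i}(z_{i'}))_{i,i'\le l_j}$ is the identity matrix. Now put
\[
x_0=h+\tau(y_1+\dots+y_\varepsilon),\qquad\tau\in k .
\]
Then $x_0(z_i)=\tau$, whereas $1/x_0(z)$ is regular at $\tau=0$ for all other
$z\in\Gamma$. Let $m=n+1-j\ge2$. By \eqref{res}, the matrix
\[
\bigl(\tau\,\lambda_{\sigma_{j,i}}(y_{i'}^{\,m})\bigr)_{i,i'\le l_j}
\]
is a rational function of $\tau$ whose value at $\tau=0$ is the identity matrix. So
for general $\tau$ all these matrices are invertible. Fix such a $\tau$.

We apply Remark~\ref{R:split} to these data in the degrees $m\ge2$, and to the data
of Remark~\ref{R:first} in the degrees $0$ and $1$. We get $B=F\oplus N$, where
$F\subset A$ has rank $1+e+\sum l_j$. So $N$ has rank $\rho=\delta-\sum l_j$.
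Choose $y\in S_1$ such that $y/x_0$ takes $d$ distinct values on $\Gamma$, and let
$\chi\in\fa_\rho$ be given by Lemma~\ref{L:CH}. On $\Gamma$, the function
$\chi/x_0^\rho$ is a monic polynomial of degree $\rho<d$ in $y/x_0$. It cannot
vanish at all points of $\Gamma$. Hence $\chi\notin I$ and $\beg\fc\le\rho$.
\end{proof}

\section{The case $\deg X\le2\codim X+1$}\label{S:range}

We begin with three lemmas which do not require the bound on the degree.

\begin{lemma}\label{L:CM}
Assume that $H^1(\tX_1,\cO(1))=0$. Then $B$ is Cohen-Macaulay if and only if $q=0$.
In this case its Hilbert series is
\begin{equation}\label{hilb}
\frac{1+(d-1-g)\theta+g\theta^2}{(1-\theta)^{n+1}},
\end{equation}
so that $\dim_kK(B)_{n-1}=g$.
\end{lemma}

\begin{proof}
We have $H^1(\tX_1,\cO(j))=0$ for all $j\geq1$. The ring
$\bigoplus_jH^0(\tX_1,\cO(j))$ is Cohen-Macaulay. By Riemann-Roch it has the
Hilbert series \eqref{hilb} with $n=1$. Let $n\ge2$. We use the sequences
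\begin{equation}\label{sec}
0\to\cO_{\tX_i}(j-1)\to\cO_{\tX_i}(j)\to\cO_{\tX_{i-1}}(j)\to0 .
\end{equation}
If $B$ is Cohen-Macaulay, they show that each $\tX_i$ has no intermediate
cohomology and that its section ring is a quotient of $B$ by a regular sequence of
linear forms. This gives $q=0$ and \eqref{hilb}.

Conversely let $q=0$. The map $H^1(\tX_2,\cO(j-1))\to H^1(\tX_2,\cO(j))$ is
surjective for $j\ge1$. It is injective for $j\le0$, as $\tX_1$ is integral. So
$H^1(\tX_2,\cO(j))=0$ for all $j$. Now let $i\ge3$ and assume that $\tX_{i-1}$ has
no intermediate cohomology. The map $H^l(\tX_i,\cO(j-1))\to H^l(\tX_i,\cO(j))$ is
then surjective for $l=1$ and injective for $2\le l<i$. The first cohomology
vanishes for $j\ll0$, as $\tX_i$ is $S_2$. The higher cohomology vanishes for
$j\gg0$. So $\tX_i$ has no intermediate cohomology either. For $i=n$ this says that
$B$ is Cohen-Macaulay.
\end{proof}

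\begin{lemma}\label{L:alb}
\begin{itemize}
\item[(a)] If $H^1(\tX_1,\cO(1))=0$, $q>0$ and $\tX_2$ is normal, then $\tX_2$ has
a non-constant morphism to an abelian variety.
\item[(b)] If $g=0$, then $q=0$ and $B$ is the homogeneous coordinate ring of a
variety of minimal degree in $\PP^{r+\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): By \eqref{sec}, the map $H^2(\tX_2,\cO(j-1))\to H^2(\tX_2,\cO(j))$ is
injective for $j\geq1$. So $H^2(\tX_2,\cO)=0$, and Reminder~\ref{R:quote}~C)
applies.

(b): We have $\tX_1\simeq\PP^1$. If $n\geq2$, the surface $\tX_2$ is regular along
this ample divisor and satisfies $S_2$, so it is normal. A morphism to an abelian
variety contracts the ample curve $\tX_1$ and hence is constant. So $q=0$ by (a).
By Lemma~\ref{L:CM}, the ring $B$ is Cohen-Macaulay with $h$-vector $(1,d-1)$. Thus
it is generated in degree one, and $\dim_kB_1=d+n=r+\delta+1$.
\end{proof}

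\begin{lemma}\label{L:pencil}
Assume that $n\geq2$ and that $X_2$ is birationally ruled over an irrational curve,
by curves of degree $a$. Then $X$ carries an irrational pencil whose general member
has degree $a$ and rational curve sections.
\end{lemma}

\begin{proof}
Let $\alpha:X\dashrightarrow\Alb X$ be the Albanese map. By
Reminder~\ref{R:quote}~E), its restriction to $X_2$ is non-constant. This
restriction contracts the rulings, so its image is a curve. The image of a general
surface section has dimension $\min\{2,\dim\alpha(X)\}$. Hence $\alpha(X)$ is a
curve, necessarily irrational. The algebraic closure of its function field in
$k(X)$ defines an irrational pencil. If $W$ is a general member, the curve
$W\cap X_2$ is integral by Bertini's theorem. It passes through a general point of
$X_2$ and is contracted by $\alpha$. So it is a ruling.
\end{proof}

From now until the end of this section we assume $d\le2e+1$, that is $\delta\le e$.
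On both $X_1$ and $\tX_1$ the bundle $\cO(1)$ has degree $d$ and at least $e+2$
independent sections. By Reminder~\ref{R:quote}~A) it is non-special on both
curves. So Riemann-Roch gives
\begin{equation}\label{genus}
H^1(\tX_1,\cO(1))=0,\qquad g\le p_a(X_1)\le\delta\le e .
\end{equation}

\begin{lemma}\label{L:syz}
Let $R$ be a graded Cohen-Macaulay domain which is finite over $A$, contains $A$,
and has the Hilbert series \eqref{hilb}. Then $\Tor^S_i(k,R)_j=0$ whenever
$i\le e-g$ and $j\ge i+2$.
\end{lemma}

\begin{proof}
The space $\Tor_i^S(k,R)_j$ is dual to $\Tor^S_{e-i}(k,K(R))_{r+1-j}$. The module
$K(R)$ is torsion-free over $A$. It vanishes in degrees $<n-1$, and
$\dim_kK(R)_{n-1}=g$. For $j\geq i+2$ we have $r+1-j\le(e-i)+(n-1)$. As $e-i\ge g$,
our claim follows from Reminder~\ref{R:quote}~B).
\end{proof}

\begin{lemma}\label{L:normal}
Let $n\ge2$. The surface $\tX_2$ is normal if $\chr k=0$, if $n=2$, or if
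$\chr k=p$ and $\delta\le2p^2-2$.
\end{lemma}

\begin{proof}
We may assume $n\geq3$, and we must show that $\Sing\tX_2$ is finite. The set
$\Sing\tX$ meets $\tX_2$ in finitely many points. Consider a locally closed subset
of the smooth locus of $\tX$, of dimension $m$, along which $d\nu$ has rank $\rho$.
For $n-2$ linear forms vanishing at one of its points, linear dependence of their
differentials imposes $\max\{0,\rho-n+3\}$ conditions. So this subset meets
$\Sing\tX_2$ in dimension at most
\[
m-(n-2)-\max\{0,\rho-n+3\}.
\]
As $\nu$ is birational, it follows that $\tX_2$ is normal unless $d\nu$ has corank
at least $3$ along a prime divisor $D$.

Assume that such a $D$ exists. Let $\kappa$ be the function field of $\nu(D)$. Let
$O$ be the local ring, at the generic point of $D$, of the fibre of $\nu$ over
$\Spec\kappa$. It is an Artinian quotient of a discrete valuation ring, and
$\Omega_{O/\kappa}$ needs at least three generators. Thus
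$\dim\Omega_{k(D)/\kappa}\ge2$, which forces $\chr k=p>0$ and
$[k(D):\kappa]\ge p^2$. If $O$ is a field, we even have $[k(D):\kappa]\geq p^3$. In
both cases $\dim_\kappa O\ge2p^2$.

So $\nu_*\cO_{\tX}/\cO_X$ needs at least $2p^2-1$ generators at each point of
$\nu(D)$. The curve $X_1$ meets $\nu(D)$. The restriction of this sheaf to $X_1$
has length $p_a(X_1)-g\le\delta$. Hence $\delta\ge2p^2-1$, contrary to our
hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{genus} we have $s\geq0$. By Lemma~\ref{L:CM}, conditions (i) and (ii) are
equivalent. If (iii) holds, the homogeneous coordinate ring of the projecting
variety is $B$, and (ii) follows.

Assume (ii). As $g\le e$, Lemma~\ref{L:syz} with $i=0$ shows that $B$ is generated
as an $S$-module in degrees $0$ and $1$. So $B=k[B_1]$. By \eqref{hilb} we have
$\dim_kB_1/A_1=\delta-g=s$. The finite birational inclusion $A\subset B$ gives the
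projection required in (iii).

Next we show that $g=\delta$ implies $q=0$. Apply Lemma~\ref{L:syz} to the curve
$X_1$ and the ring $R=\bigoplus_jH^0(\tX_1,\cO(j))$. As $\dim_kR_1=e+2$, we see
that $R$ is the homogeneous coordinate ring of $X_1$. So the maps
$H^0(\tX_2,\cO(j))\to H^0(\tX_1,\cO(j))$ are all surjective. By \eqref{sec}, the
space $H^1(\tX_2,\cO)$ embeds in $H^1(\tX_2,\cO(j))$ for all $j\geq0$, and hence is
zero. Together with Lemma~\ref{L:alb}~(b), this shows that $q>0$ implies
$1\le g\le\delta-1$. In particular $q=0$ if $\delta\le1$.

Finally let $q>0$, under one of the additional hypotheses. By Lemmas~\ref{L:normal}
and \ref{L:alb}~(a), the surface $\tX_2$ is normal and has a non-constant morphism
to an abelian variety. The curve $\tX_1$ avoids its singular points. On a
resolution $\Sigma$ of $\tX_2$ this curve is nef, and
\[
K_\Sigma\cdot\tX_1=2g-2-d<0,
\]
because $d=e+\delta+1>2g$. So all plurigenera of $\Sigma$ vanish. By
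Reminder~\ref{R:quote}~D), the surface $\Sigma$ is ruled, necessarily over an
irrational curve. We conclude by Lemma~\ref{L:pencil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(a): We have $e-g\ge s\ge1$. By Lemma~\ref{L:syz}, the module $B$ has a
presentation
\[
S(-2)^m\to S\oplus S(-1)^s\to B\to0,
\]
in which the summand $S$ maps onto $A$. Factoring out this summand gives $\Phi$.
The maximal minors of $\Phi$ generate the zeroth Fitting ideal of $C$. This ideal
is contained in $\fa$ and has the same radical. The ring $B$ is Cohen-Macaulay of
dimension $n+1$, and $C\neq0$ has dimension at most $n$. So the sequence
$0\to A\to B\to C\to0$ gives $t=\depth C+1$.

(c): By (a) we have $C\simeq(S/\fa)(-1)$, where $\fa$ is generated by linear forms.
So $S/\fa$ is a polynomial ring in $t-1$ variables, and the non-normal locus is a
$\PP^{t-2}$. A point of $X$ belongs to this locus if and only if its fibre in $\tX$
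has length at least two. Hence $\Sec_z(\tX)$ is the cone over this $\PP^{t-2}$ with
vertex $z$. Moreover $\fa B=\fc$, and $B/\fc$ is free over $S/\fa$ on $1$ and one
element of degree one. So $\Sec_z(\tX)\cap\tX=\Proj(B/\fc)$ is a quadric in
$\Sec_z(\tX)$.

(b): For $z\in\Lambda$, the projection of $\tX$ from $z$ has degree $d$,
codimension at least $e$, and normalized coordinate ring $B$. So the proof of (c)
applies to it and gives the first claim. A point $x\in X$ is non-normal if and only
if its fibre contains a subscheme of length two. The line spanned by such a
subscheme lies in the span of $\Lambda$ and $x$, and so meets $\Lambda$.
Conversely, a secant line meeting $\Lambda$ yields such a subscheme. This gives the
second claim.
\end{proof}

\begin{corollary}[Brodmann-Schenzel]\label{C:BS}
Let $\delta=1$. Then either $A$ is normal and Gorenstein, or $X$ is the projection
of a variety of minimal degree $\tX\subset\PP^{r+1}$ from a point $z\notin\tX$, and
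$\depth A=\dim\Sec_z(\tX)+1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T3}, the ring $B$ is Cohen-Macaulay and $g\le1$. If $g=1$, then
$A=B$ is a Cohen-Macaulay domain with the symmetric $h$-vector $(1,e,1)$. Hence it
is Gorenstein by \cite[Theorem 4.4]{St}. If $g=0$, apply Lemma~\ref{L:alb}~(b) and
Theorem~\ref{T4}~(c).
\end{proof}

\section{The case $K(B)_{n-1}=0$}\label{S:adj}

In this section $\chr k=0$ and the degree is again arbitrary. The argument on the
surface section below is classical in adjunction theory (cf.\ \cite{F}).

\begin{proof}[Proof of Theorem~\ref{T2} (b)]
If $K(B)_{n-1}\ne0$, then (i) follows from part (a). If $g=0$, then (ii) holds by
Lemma~\ref{L:alb}~(b). So assume that $K(B)_{n-1}=0$ and $g>0$. Then $n\geq2$.
Moreover $\delta\ge2$, since otherwise Theorem~\ref{T3} and Lemma~\ref{L:CM} would
give $\dim_kK(B)_{n-1}=g$.

Let $\hat X\to\tX$ be a resolution which is an isomorphism over the smooth locus.
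Let $L$ be the pull-back of $\cO(1)$, and let $\hat X_i$ be the preimage of $X_i$.
The $\hat X_i$ are smooth and connected, and $D:=\hat X_1$ is a curve of genus $g$.
We have $H^0(\hat X,K_{\hat X}+(n-1)L)\subset K(B)_{n-1}=0$. By Kawamata-Viehweg
vanishing, the restriction maps
\[
H^0(\hat X_i,K_{\hat X_i}+(i-1)L)\to H^0(\hat X_{i-1},K_{\hat X_{i-1}}+(i-2)L)
\]
are surjective for $i\ge3$. So $H^0(\Sigma,K_\Sigma+L)=0$ on $\Sigma=\hat X_2$.
This gives $p_g(\Sigma)=0$. As $H^1(\Sigma,K_\Sigma+L)=0$, it also gives
$H^0(D,K_D)\simeq H^1(\Sigma,K_\Sigma)$, that is $h^1(\Sigma,\cO)=g$.

Since $p_g(\Sigma)=0$, the Albanese map is a fibration $\alpha:\Sigma\to Y$ with
connected fibres over a smooth curve of genus $g$ (cf.\ \cite[Ch.~V]{B}). The
degree $a\geq1$ of $L$ on a fibre is the degree of $D\to Y$. If $g\ge2$, the
Hurwitz formula gives $a=1$.

Suppose that $g=1$ and $a>1$. Then $D\to Y$ is an isogeny, so some non-trivial
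$\eta\in\Pic^0Y$ becomes trivial on $D$. But $H^0(\Sigma,\alpha^*\eta)=0$, and
$H^1(\Sigma,\alpha^*\eta-L)=0$ by Kawamata-Viehweg vanishing. So
$H^0(D,\alpha^*\eta)=0$, a contradiction.

Thus $a=1$, and $X_2$ is ruled by lines over $Y$. Now (iii) follows from
Lemma~\ref{L:pencil}.
\end{proof}

\section{Examples}\label{S:ex}

We first show that the bounds of Theorems~\ref{T1} and \ref{T2} are attained.

\begin{example}\label{E:sharp}
A) Let $e=1$. Then $\fc=\Hom_A(B,A)\simeq K(B)(n-\delta)$. As $K(B)$ is
torsion-free and $K(B)_n\neq0$, the sum in Theorem~\ref{T2}~(a) equals
$n-\beg K(B)$. So the bound is an equality.

B) Let $e\ge2$, $a\ge1$ and $b\ge a+2$. Let
$X\subset\PP^1\times\PP^{e-1}\subset\PP^{2e-1}$ be a smooth divisor of bidegree
$(b,a)$. Then $n=e-1$, the codimension is $e$, and $\delta=(a-1)e+(b-a-1)$.
Moreover
\[
C_j=H^1(\PP^1,\cO(j-b))\otimes H^0(\PP^{e-1},\cO(j-a)).
\]
Multiplication by a non-zero binary form is surjective on first cohomology. So no
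non-zero element of $A$ of degree at most $b-a-2$ annihilates $C_a$. Thus
$\beg\fc\ge b-a-1$.

On the other hand $\omega_X=\cO_X(b-2,a-e)$. So $\dim_kK(B)_j\ge b-1+j>e$ for the
$a-1$ values $e-a\le j\le e-2$. In characteristic zero the bound of
Theorem~\ref{T2}~(a) is therefore attained. For $a=1$ we get $\beg\fc=\delta=b-2$
in every characteristic.
\end{example}

The next example shows that Theorem~\ref{T1} fails at normal singular points. It
also shows that the non-normal locus is not, in general, cut out by forms of degree
$\delta$.

\begin{example}\label{E:torsion}
Let $Y$ be an elliptic curve with origin $o$. Put $G=Y\times Y\times\PP^1$, with
first projection $\pi$. Let $H=\pi^*\cO(3o)$, and let $L$ be the pull-back of
$\cO(3o)\boxtimes\cO(1)$ from the last two factors. Let $\mathcal P$ be the
pull-back of the Poincar\'e bundle, whose restriction to $\pi^{-1}(y)$ is given by
the divisor $y-o$. Fix $c\geq2$ such that $M=\mathcal P\otimes(H\otimes L)^c$ is
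very ample. For $m$ prime to the characteristic let $Z\in|M^m|$ be a smooth
connected surface.

The space $H^0(G,H)\oplus H^0(G,L)$ maps the $\PP^1$-bundle $\PP(H\oplus L)$ over
$Z$ onto a non-degenerate variety $X\subset\PP^8$. It contains the plane cubic $Y$
defined by $H$. Let $x\in H^0(G,H)$ be non-zero and let $U=\{x\neq0\}\subset Y$.
Consider the normal domain
\[
\mathcal B=\bigoplus_{j\ge0}H^0(Z\cap\pi^{-1}U,L^j).
\]
The coordinate ring $\mathcal A$ of $X\cap\{x\ne0\}$ is the $\cO(U)$-subalgebra of
$\mathcal B$ generated by $H^0(G,L)$. As $L$ is normally generated on
$Y\times\PP^1$, the module $\mathcal A_j$ is the image of $H^0(\pi^{-1}U,L^j)$. So
$\mathcal B_j/\mathcal A_j$ embeds in $H^0(U,R^1\pi_*L^j(-Z))$, with equality for
$j\ge1$.

On the fibre over $y$, the bundle $L^j(-Z)$ is $L^{j-cm}$ twisted by $-m(y-o)$. By
the K\"unneth formula its first cohomology vanishes, unless $j=cm$ and $y$ is an
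$m$-torsion point. In that case $h^1=1$ and $h^2=0$. By base change,
$\mathcal B/\mathcal A$ has finite length and is supported exactly at the
$m$-torsion points of $U$. In particular $\mathcal B$ is the normalization of
$\mathcal A$, and $X$ is a threefold with
\[
\deg X=m\,(H^2+H\cdot L+L^2)\cdot M .
\]

So $\deg X$ is linear in $m$, while exactly $m^2$ points of $Y$ are non-normal
points of $X$. Every form of degree less than $m^2/3$ which vanishes on the
non-normal locus vanishes on all of $Y$. For large $m$, all forms in $\fa_\delta$
therefore vanish at the general point of $Y$, which is a normal point of $X$.
\end{example}

We turn to the exceptions in Theorems~\ref{T2} and \ref{T3}.

\begin{example}\label{E:range}
A) Let $Y$ be a smooth curve of genus $e+1$, and let $P,P'\in Y$ be general. The
complete system $|K_Y+P+P'|$ maps $Y$ birationally onto a curve
$X\subset\PP^{e+1}$ of degree $2e+2$ and identifies $P$ with $P'$. Here $B$ is
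Cohen-Macaulay and $B_1=A_1$, but $B\neq A$. The same holds for all cones over $X$.
So for $d=2e+2$, conditions (i) and (ii) of Theorem~\ref{T3} do not imply that $X$
is a finite birational projection of an arithmetically normal variety.

B) Let $L_1\not\simeq L_2$ be line bundles of degrees $2$ and $e+1$ on an elliptic
curve. The complete tautological system maps $\PP(L_1\oplus L_2)$ finitely and
birationally onto a surface $X\subset\PP^{e+2}$ with $\delta=2$ and $q=1$. The
section belonging to $L_1$ is mapped two to one onto a line. So $B_1=A_1$ and
$B\ne A$. For $e\ge2$ this shows that the irregular case of Theorem~\ref{T3} occurs
as soon as $\delta=2$. For $e=1$ we have $K(B)_1=0$, hence $\fc_1=0$ by
Example~\ref{E:sharp}~A). So case (iii) of Theorem~\ref{T2}~(b) cannot be omitted.
\end{example}

Finally we show that Theorem~\ref{T4}~(c) does not extend to $s=2$.

\begin{example}\label{E:depth}
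Let $b\ge3$ and let $\tX=\PP(\cO(3)\oplus\cO(b))\subset\PP^{b+4}$ be the rational
normal surface scroll. We project it from two lines, in each case onto a surface
with $e=b$ and $\delta=s=2$.

First keep a base point free pencil $V\subset H^0(\PP^1,\cO(3))$ and all of
$H^0(\PP^1,\cO(b))$. The map $V\otimes H^0(\cO(j))\to H^0(\cO(j+3))$ is surjective
for $j\ge2$. So
\[
C=\bigoplus_jH^0(\cO(3j))/\operatorname{Sym}^jV,
\]
which is free of rank two over $\operatorname{Sym}V$. Hence $\depth A=3$.

Next keep, in both summands, the binary forms $f$ with $f(1,0)=f(0,1)$. The image
is a $\PP^1$-bundle over a nodal cubic curve. So $H^1(X,\cO_X)\ne0$ and
$\depth A\le2$.

In the first case the centre lies in the span of a twisted cubic on $\tX$, and in
the second it lies in the span of two rulings. In both cases each point $z$ of the
centre lies on a secant line. The only curves of degree two on $\tX$ are sums of
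two rulings, and these span a $\PP^3$. So Theorem~\ref{T4}~(b) gives
$\dim\Sec_z(\tX)=1$ for every point $z$ of either centre, although the two depths
differ.
\end{example}

\end{document}
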